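# Capacities of magnetic disc bundles over flag manifolds and Hermitian locally symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Gromov width and the Hofer–Zehnder capacity of all momentum preimages of invariant convex bodies in the tangent bundle of a flag manifold, for every invariant magnetic field. This extends a theorem of Bimmermann on one family of such domains over compact Hermitian symmetric spaces. For closed quotients of Hermitian symmetric spaces of non-compact type, only bounds were known in higher rank. There we determine the $\pi_1$-sensitive Hofer–Zehnder capacity of every magnetic disc bundle. It is finite exactly up to Mañé's critical value. The proofs use a projective compactification in the compact case, and a splitting of the universal cover in the non-compact case.

## 1. Introduction

A closed 2-form $\sigma$ on a Riemannian manifold $M$ defines the magnetic symplectic form
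$$\omega_\sigma=d\lambda+\pi^*\sigma$$
on $TM\cong T^*M$, where $\lambda$ is the Liouville form. We study the symplectic size of the disc bundles $D_\rho M=\{|v|<\rho\}$ and of related domains.

Let $(W,\omega)$ be a connected non-compact symplectic manifold without boundary. Its Gromov width $c_G$ is the supremum of all $a$ such that the ball $B(a)$ of capacity $a$ embeds symplectically in $W$. A *fast orbit* is a non-constant periodic orbit of period at most one. Consider compactly supported Hamiltonians $H\ge0$ that equal their maximum on a non-empty open set. We call $H$ *admissible* if it has no fast orbit, and *0-admissible* if it has no contractible fast orbit. The suprema of $\max H$ over these two classes are the Hofer–Zehnder capacity $c_{HZ}$ and its $\pi_1$-sensitive version $c^0_{HZ}$. One has $c_G\le c_{HZ}\le c_{HZ}^0$.

**The two-dimensional picture.** Let $\Sigma$ be a closed oriented surface of constant curvature $\kappa\neq0$ with area form $\sigma$. For $s>0$ and $s^2+\kappa\rho^2>0$, Bimmermann [B23a] proved
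$$c_{HZ}(D_\rho\Sigma,\omega_{s\sigma})=\frac{2\pi}{\kappa}\Big(\sqrt{s^2+\kappa\rho^2}-s\Big).\tag{1}$$
We will see that (1) persists in higher dimensions, with $\kappa$ the curvature of one distinguished surface. In a flag manifold this is the sphere of the highest root. In a Hermitian symmetric space of non-compact type it is the diagonal of a maximal polydisc.

**Symmetric spaces.** After the case of projective spaces [B23b], irreducible Hermitian symmetric spaces of any rank $r$ were treated in [B24]. For compact type, a dense embedding into $M\times M$ gives
$$c_G=c_{HZ}=c_{HZ}^0=4\pi\min\{1,R\}\quad\text{for }(U_{2\sqrt R}M,\omega_{(1-R)\sigma}).\tag{2}$$
Here $U_\rho M$ is defined by bounding each component of $v$ along a maximal polysphere by $\rho$. For closed quotients of non-compact type and $s>1$, the result of [B24] is
$$2\pi\big(s-\sqrt{s^2-1/r}\big)\le c_{HZ}(D_1M,\omega_{s\sigma})\le c^0_{HZ}(D_1M,\omega_{s\sigma})\le2\pi r\big(s-\sqrt{s^2-1}\big).\tag{3}$$
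For large $s$ the two bounds differ by a factor of about $r^2$.

In [B25] the untwisted case of (2) was extended to symmetric R-spaces. The Hofer–Zehnder capacity of their untwisted disc bundles was found there when the base is simply connected. Ellipsoids in $\mathbb R^3$ are treated in [BS26]. These works do not cover non-symmetric flag manifolds, the Gromov width of $D_\rho M$ in higher rank, or the gap in (3). Our main results, Theorems C and D, settle the first two for all flag manifolds and close the gap.

**Flag manifolds.** Let $G$ be a compact, simply connected, simple Lie group. Normalize the invariant inner product on $\mathfrak g$ so that long roots have length one. Let $L\ne G$ be the centralizer of a torus and $\mathfrak m=\mathfrak l^\perp$. Give $M=G/L$ the normal metric, so that $TM=G\times_L\mathfrak m$.

The closed invariant 2-forms on $M$ are the forms $\sigma_\nu$ that pull back to $d\langle\nu,k^{-1}dk\rangle$ on $G$, where $\nu$ lies in the centre $\mathfrak z(\mathfrak l)$. We allow $\nu=0$ and write $\omega_\nu=\omega_{\sigma_\nu}$. Up to sign, the momentum map is
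$$\mu[k,v]=\mathrm{Ad}_k(\nu+v).$$
Let $P\subset\mathfrak g$ be bounded, open, convex and $\mathrm{Ad}$-invariant, with $\nu\in P$. Let $\theta$ be the highest root for a closed Weyl chamber containing $\nu$. Put
$$D_PM=\mu^{-1}(P),\qquad b=\sup\{t:\nu+t\theta\in P\}.$$
Any two such chambers are conjugate under the stabilizer of $\nu$, so $b$ does not depend on the choice.

**Projective compactifications.** The following result takes the place of the embedding into $M\times M$. Let $Y=G^{\mathbb C}/L^{\mathbb C}$, an affine variety. Call $\nu$ *rational* if a positive multiple of it by an integer is an integral weight.

**Theorem A.** *Let $\nu$ be rational, $K\subset D_PM$ compact and $\varepsilon>0$. There are a smooth projective compactification $\bar Y$ of $Y$ with simple normal crossing boundary and a Kähler form $\Omega$ on $\bar Y$ such that:*

1. *a neighbourhood of $K$ in $(TM,\omega_\nu)$ embeds symplectically in $(Y,\Omega)$;*
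2. *every point of $Y$ lies on a rational curve in $\bar Y$ of area at most $2\pi(b+\varepsilon)$.*

**Splitting off a hyperbolic plane.** Let $\tilde M$ be an irreducible Hermitian symmetric space of non-compact type, of rank $r$ and complex dimension $n$, with Kähler form $\sigma$. As in (3), the factors of a maximal polydisc have curvature $-1$. The diagonal $\Delta$ of such a polydisc has curvature $-1/r$. For $s>0$ and $\rho^2\le rs^2$ put
$$A(\rho)=2\pi r\Big(s-\sqrt{s^2-\rho^2/r}\Big).$$

**Theorem B.** *There is a symplectomorphism $(T\tilde M,\omega_{s\sigma})\to(T\Delta,\omega_{s\sigma})\times\mathbb R^{4n-4}$ that maps $D_\rho\tilde M$ into $D_\rho\Delta\times\mathbb R^{4n-4}$ for all $\rho$. If $\rho^2\le rs^2$, then $D_\rho\tilde M$ embeds symplectically in the cylinder $B^2(A(\rho))\times\mathbb R^{4n-2}$.*

**Symplectic capacities.** For flag manifolds all three capacities agree.

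**Theorem C.** *For every flag manifold $M$ and all $\nu$ and $P$ as above,*
$$c_G(D_PM,\omega_\nu)=c_{HZ}(D_PM,\omega_\nu)=c_{HZ}^0(D_PM,\omega_\nu)=2\pi b.$$

Formula (2) is a special case, see Remark 4.2. If $P$ is the ball of radius $\sqrt{|\nu|^2+\rho^2}$, then $D_PM=D_\rho M$, and we obtain the following.

**Corollary.** *With $s=\langle\nu,\theta\rangle$, the three capacities of $(D_\rho M,\omega_\nu)$ equal $2\pi\big(\sqrt{s^2+\rho^2}-s\big)$. Without a magnetic field they equal $2\pi\rho$.*

In non-compact type we get the exact value.

**Theorem D.** *Let $M=\Gamma\backslash\tilde M$ be a closed manifold, where $\Gamma$ is a discrete group acting freely by holomorphic isometries, and let $s>0$. Then*
$$c^0_{HZ}(D_\rho M,\omega_{s\sigma})=\begin{cases}A(\rho)&\text{if }\rho^2\le rs^2,\\ \infty&\text{if }\rho^2>rs^2.\end{cases}$$
*Moreover, $c_{HZ}(D_\rho M,\omega_{s\sigma})=A(\rho)$ in each of the following cases:*

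- (a) $\rho^2\le(2-1/r)s^2$;
- (b) *$\rho^2<rs^2$, and every non-contractible loop in $M$ is longer than $2\pi\rho/\sqrt{s^2-\rho^2/r}$.*

Case (a) contains the whole range of (3), so both capacities in (3) equal $r$ times the lower bound. The threshold $\rho^2/2=rs^2/2$ is Mañé's critical value, computed in [B24, §2.5]. For surfaces the jump at this value was observed in [B23a]. We do not determine $c_{HZ}$ outside (a) and (b), nor the Gromov width of these quotients.

The embedding of Theorem B is not $\Gamma$-equivariant. We pass to the quotient with a general inequality.

**Theorem E.** *If $\tilde W$ is the universal cover of $W$, then $c^0_{HZ}(W)\le c_{HZ}(\tilde W)$.*

**Outline.** Section 2 contains a stability property of admissible Hamiltonians, a comparison lemma for Kähler forms and the Lie theory we need. In Section 3 we construct a Kähler model of $D_PM$ and prove Theorems A and B. In Section 4 we prove Theorems C, E and D.

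## 2. Preliminaries

### 2.1 Stability of admissible Hamiltonians

Call a Hamiltonian *flat* if its Hessian vanishes at every critical point. Flattening by means of Sard's theorem is a known device, compare [U10].

**Lemma 2.1.** *The capacity $c_{HZ}^0$ is the supremum of $\max H$ over flat 0-admissible $H$.*

*Proof.* Let $H$ be 0-admissible and $\varepsilon>0$. Its critical values form a compact null set. Choose a smooth $h$ with $h(0)=0$, $0\le h'\le1$, $h'=0$ near this set, and $h(\max H)>\max H-\varepsilon$. The orbits of $h\circ H$ are those of $H$, run no faster, so $h\circ H$ is 0-admissible.

Near a critical point of $H$ the function $h\circ H$ is constant. At any other critical point of $h\circ H$ we have $h'(H)=0$. Since $h'\ge0$, also $h''(H)=0$ there, and the Hessian vanishes. ∎

Fix a complete metric on $W$ and lift it to $\tilde W$.

**Lemma 2.2.** *Let $H$ be flat and 0-admissible, with lift $\tilde H$ to $\tilde W$, and let $\tilde C=\operatorname{supp}\tilde H$. Let $V_k$ be vector fields on $\tilde W$ that vanish outside $\tilde C$. Suppose there are smooth $\chi_k:\tilde W\to[0,1]$ with*
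$$\|d\chi_k\|_{C^0(\tilde C)}\to0,\qquad\|V_k-\chi_kX_{\tilde H}\|_{C^1(\tilde C)}\to0.$$
*Then $V_k$ has no fast orbit for large $k$.*

*Proof.* Suppose that, along a subsequence, $V_k$ has a fast orbit $z_k$ of period $T_k$. It lies in $\tilde C$. The hypotheses are unchanged if we move $V_k$ and $\chi_k$ by a deck transformation. Since $\operatorname{supp}H$ is compact, we may therefore assume that $z_k(0)$ converges.

The speeds of the $z_k$ are uniformly bounded. Passing to a subsequence, we get $T_k\to T\in[0,1]$ and, uniformly on $[0,1]$, both $\chi_k\circ z_k\to c\in[0,1]$ and $z_k\to z$. The limit satisfies
$$\dot z=cX_{\tilde H}(z),\qquad z(T)=z(0).$$
If $T>0$, then $z$ is constant, since otherwise it would give a contractible fast orbit of $H$. In that case $c=0$ or $z(0)$ is critical, so $c\,DX_{\tilde H}(z(0))=0$ by flatness.

Whether or not $T>0$, the loops $z_k$ shrink to the point $z(0)$. In a chart around it let $\Lambda_k=\max_t\|DV_k(z_k(t))\|$. Then $\Lambda_k\to\|c\,DX_{\tilde H}(z(0))\|$, so $T_k\Lambda_k\to0$ in both cases. But $\dot z_k$ has mean zero and $\ddot z_k=DV_k\,\dot z_k$. Wirtinger's inequality gives $T_k\Lambda_k\ge2\pi$, a contradiction. ∎

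### 2.2 Comparing Kähler forms

An *exhaustion* is a smooth function with compact sublevel sets. The next lemma combines the regularized maximum with Moser's argument. This way of using growth conditions on potentials is taken from Witt Nyström [WN15].

**Lemma 2.3.** *Let $\omega_0,\omega_1$ be Kähler forms on a complex manifold $Y$, with $\omega_0-\omega_1=i\partial\bar\partial u$ for an exhaustion $u$. Then every relatively compact open subset $U$ of $(Y,\omega_1)$ embeds symplectically in $(Y,\omega_0)$.*

*Proof.* Choose a smooth convex $m$ with $m(t)=0$ for $t\le-1$ and $m(t)=t$ for $t\ge1$. Choose $C$ with $C-u>1$ on $U$. The form
$$\omega_2=\omega_0+i\partial\bar\partial\,m(C-u)=(1-m')\omega_0+m'\omega_1+m''\,i\partial u\wedge\bar\partial u$$
is Kähler and equals $\omega_1$ on $U$. The function $m(C-u)$ has compact support. Moser's argument along the segment from $\omega_0$ to $\omega_2$ therefore gives $(Y,\omega_2)\cong(Y,\omega_0)$. ∎

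We normalize $\omega_{FS}=i\partial\bar\partial\log(1+|z|^2)$. A projective line then has area $2\pi$, and $(\mathbb C^m,a\,\omega_{FS})\cong B(2\pi a)$.

### 2.3 Flag manifolds

Fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak l$. We regard weights as elements $\beta\in\mathfrak t$, so that $\xi\in\mathfrak t$ acts on the weight space by $i\langle\beta,\xi\rangle$. All representations carry $G$-invariant Hermitian products.

**The complex orbit.** Choose $Z_0\in\mathfrak z(\mathfrak l)$ with centralizer $L$. For small $t>0$ the elements $\nu+tZ_0$ have centralizer $L$ and lie in one closed Weyl chamber, which also contains $\nu$. We fix this chamber and call one of these elements $Z$.

Then $\langle\theta,Z\rangle>0$. The centre $\mathfrak z(\mathfrak l)$ is spanned by the fundamental weights $\varpi_j$ of the simple roots that are not roots of $L$, and $\nu=\sum\nu_j\varpi_j$ with $\nu_j\ge0$. Semisimple orbits are closed, so
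$$\iota:Y\to\mathfrak g^{\mathbb C},\qquad gL^{\mathbb C}\mapsto\mathrm{Ad}_gZ$$
is a closed embedding.

**Polar decomposition.** Write $g\in G^{\mathbb C}$ as $g=ke^{-i\eta}$ with $k\in G$ and $\eta\in\mathfrak g$. Let $\eta^+$ be the dominant element conjugate to $\eta$. On the irreducible representation $V_\beta$ of highest weight $\beta$, the operator norm of $g$ is $e^{\langle\beta,\eta^+\rangle}$.

**Potentials.** For $l=ke^{-i\eta}\in L^{\mathbb C}$ put $\ell(l)=2\langle\nu,\eta\rangle$. Since $\nu$ is central in $\mathfrak l$, this is a pluriharmonic homomorphism $L^{\mathbb C}\to\mathbb R$. A *$\nu$-potential* is a smooth function $\phi:G^{\mathbb C}\to\mathbb R$ with
$$\phi(gl)=\phi(g)+\ell(l)\qquad\text{for all }l\in L^{\mathbb C}.$$
The form $i\partial\bar\partial\phi$ then descends to a form $\Omega_\phi$ on $Y$. The difference of two $\nu$-potentials is a function on $Y$.

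### 2.4 Hermitian symmetric spaces of non-compact type

By the polydisc theorem [W72], every $v\in T\tilde M$ is tangent to a totally geodesic complex submanifold $(\mathbb CH^1)^r$. Write $v=v_1+\dots+v_r$ accordingly. For a smooth $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$ put
$$\Phi(v)=\sum_i\varphi(|v_i|^2).$$
As in [B24], this can be written with spectral functions. Let $j$ be the complex structure and $R$ the curvature tensor. The self-adjoint operator $S_v=\pm jR(jv,v)$, with the appropriate sign, satisfies $S_vv_i=|v_i|^2v_i$. Hence $\Phi(v)=\langle h(S_v)v,v\rangle$ with $h(t)=\varphi(t)/t$. So $\Phi$ is well defined, smooth, and invariant under holomorphic isometries and parallel transport.

**Lemma 2.4.** *The flow of $2\pi\Phi$ on $(T\tilde M,\omega_{s\sigma})$ preserves the tangent bundle of each maximal polydisc. In the $i$-th factor it is the magnetic geodesic flow, run at $4\pi\varphi'(|v_i|^2)$ times its usual speed.*

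*Proof.* At a regular vector, the orthogonal complement of the isotropy orbit is the maximal abelian subspace through that vector. So the fibre gradient $\nabla\Phi(v)$ lies in this subspace and equals $2\sum\varphi'(|v_i|^2)v_i$. By continuity the formula holds for all $v$.

The horizontal derivative of $\Phi$ vanishes. Up to sign conventions, Hamilton's equations therefore read
$$\dot x=2\pi\nabla\Phi(v),\qquad\nabla_tv=s\,j\dot x.$$
The flow described in the lemma solves them, because the polydisc is complex and totally geodesic. ∎

On $\mathbb CH^1$, a magnetic geodesic with $0<|v|<s$ has minimal period $2\pi/\sqrt{s^2-|v|^2}$. One with $|v|\ge s$ is not closed [B23a, §2].

## 3. Symplectic identifications

### 3.1 A Kähler model

For $N\in\mathbb N$ let $V$ be the sum of the $V_\beta$ over all dominant integral $\beta\in NP$. Since $P$ is convex and invariant, the weights of $V$ are exactly the integral weights in $NP$. Divide these weights by $N$, take the interior of their convex hull in $\mathfrak t$, and let $Q_N\subset P$ be its $\mathrm{Ad}_G$-orbit. Every compact subset of $P$ lies in $Q_N$ for all large $N$. We assume $\nu\in Q_N$.

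Write $g_V$ for the action of $g$ on $V$, and define
$$F(g)=\frac1N\log\operatorname{tr}(g_V^*g_V).$$
The Lie algebra $\mathfrak g^{\mathbb C}$ acts faithfully by traceless matrices. So $G^{\mathbb C}\to\mathbb P(\operatorname{End}V)$ is an immersion and $F$ is strictly plurisubharmonic. Also $F(ke^{-i\eta})\ge\frac2N\max_\beta\langle\beta,\eta^+\rangle$, the maximum taken over the weights of $V$. Thus for every $\zeta\in Q_N\cap\mathfrak t$ there is $c>0$ with
$$F(ke^{-i\eta})\ge2\langle\zeta,\eta^+\rangle+c|\eta|.\tag{4}$$

The next proposition is an instance of Kähler reduction in the manner of Kempf and Ness [KN79], applied to a Kähler structure on $T^*G\cong G^{\mathbb C}$ as in [GS91]. We include the proof.

**Proposition 3.1.** *The function*
$$\phi_N(g)=\min_{l\in L^{\mathbb C}}\big(F(gl)-\ell(l)\big)$$
*is a $\nu$-potential, $\Omega_{\phi_N}$ is Kähler, and $(Y,\Omega_{\phi_N})\cong(\mu^{-1}(Q_N),\omega_\nu)$.*

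*Proof.* **Step (1): the group.** Put $f(\eta)=\frac12F(e^{-i\eta})$. For $g=ke^{-i\eta}$ and $p=(e^{-i\eta})_V$ we have
$$\operatorname{tr}(g_V^*dg_V)=\operatorname{tr}\big(p^2(k^{-1}dk)_V\big)+\operatorname{tr}(p\,dp).$$
The first term is imaginary and the second is real. Since $df_\eta(\xi)=\operatorname{Im}\operatorname{tr}(p^2\xi_V)/(N\operatorname{tr}p^2)$, we obtain
$$\operatorname{Im}\partial F=\langle\nabla f(\eta),k^{-1}dk\rangle,\qquad\frac{d}{dt}\Big|_{t=0}F(ge^{-it\xi})=2\langle\nabla f(\eta),\xi\rangle.\tag{5}$$

Now $d\operatorname{Im}\partial F=i\partial\bar\partial F$. Hence the map
$$\Psi:G^{\mathbb C}\to T^*G=G\times\mathfrak g,\qquad ke^{-i\eta}\mapsto(k,\nabla f(\eta))$$
is symplectic, and in particular a local diffeomorphism. The function $\log\operatorname{tr}\exp$ is convex on Hermitian matrices. So $f$ is convex with non-degenerate Hessian, and $\nabla f$ is injective.

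On $\mathfrak t$ we have $f(\eta)=\frac1{2N}\log\sum e^{2\langle\beta,\eta\rangle}$, summed over weights with multiplicity. The gradient of this function has image $Q_N\cap\mathfrak t$. By equivariance, $\Psi$ is a diffeomorphism onto $G\times Q_N$. It commutes with the right action of $L$.

**Step (2): the minimum.** Fix $g$ and regard $F(gl)-\ell(l)$ as a function on $L^{\mathbb C}/L$. It is an exhaustion. This follows from $F(gl)\ge F(l)-C_g$, from (4) with $\zeta=\nu$, and from $\langle\nu,\eta\rangle\le\langle\nu,\eta^+\rangle$.

Along every geodesic $le^{-it\xi}L$ it has positive second derivative, because $F$ is strictly plurisubharmonic and right $L$-invariant. So it has exactly one critical point, a non-degenerate minimum, which depends smoothly on $g$. Therefore $\phi_N$ is smooth, and it is a $\nu$-potential.

Let $\mathcal Z=\{F=\phi_N\}$. We have just shown that $\mathcal Z/L\to Y$ is a diffeomorphism. By (5),
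$$\mathcal Z=\Psi^{-1}\big(G\times(\nu+\mathfrak m)\big).$$
Thus $\Psi$ identifies $\mathcal Z/L$ with $\mu^{-1}(Q_N)$.

**Step (3): the forms.** The function $F-\phi_N\ge0$ vanishes on $\mathcal Z$, so $\partial F=\partial\phi_N$ at the points of $\mathcal Z$. Hence the pullback of $\Omega_{\phi_N}$ to $\mathcal Z$ is $d\langle\nu+v,k^{-1}dk\rangle$. This is also the pullback of $\omega_\nu$.

Finally, at a point of $\mathcal Z$ consider the orthogonal complement of the $L^{\mathbb C}$-orbit for the metric of $F$. It is a complex subspace tangent to $\mathcal Z$, and it projects isomorphically to $TY$. On it $\Omega_{\phi_N}$ agrees with $i\partial\bar\partial F$, so $\Omega_{\phi_N}$ is positive. ∎

### 3.2 Proof of Theorem A

Choose $N$ so that $N\nu$ is integral and $\mu(K)\cup\{\nu\}\subset Q_N$. We bound $\phi_N$ by an algebraic potential and use that potential to compactify $Y$.

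**Step (1): an algebraic potential.** Let $\chi$ be the character of $L^{\mathbb C}$ of weight $N\nu$, so that $\log|\chi|^2=N\ell$. Let $L^{\mathbb C}$ act on $\operatorname{End}V$ by $l\cdot w=\chi(l)\,w\,l_V^{-1}$. With the Hilbert–Schmidt norm,
$$e^{N\phi_N(g)}=\min_l\|l\cdot g_V\|^2.$$

Since $L^{\mathbb C}$ is reductive, there are homogeneous invariant polynomials $p_0,\dots,p_m$ of a common degree $d\geq1$ whose common zero set is $\{w:0\in\overline{L^{\mathbb C}\cdot w}\}$. The unit vectors that have minimal norm in their orbits form a compact set disjoint from this zero set. On it $\sum|p_j|^2\ge c>0$. By homogeneity and invariance,
$$\sum_j|p_j(g_V)|^2\ge c\,e^{Nd\,\phi_N(g)}.$$
The functions $u_j(g)=p_j(g_V)$ therefore have no common zero. They satisfy $u_j(gl)=\chi(l)^du_j(g)$. Hence
$$\psi=\frac1{Nd}\log\sum_j|u_j|^2$$
is a $\nu$-potential, and $\psi\ge\phi_N-C$ for a constant $C$.

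**Step (2): affine lines.** Let $E_\theta$ be a root vector for $\theta$. For $g\in G^{\mathbb C}$ consider the curve
$$\gamma_g:\mathbb C\to Y,\qquad t\mapsto g\exp(tE_\theta)L^{\mathbb C}.$$
These curves cover $Y$. We have $\iota\gamma_g(t)=\mathrm{Ad}_g(Z+t[E_\theta,Z])$, and $[E_\theta,Z]\neq0$. So $\iota\gamma_g$ is an affine line.

The $u_j$ are matrix coefficients of $V^{\otimes d}$. Under right translation these coefficients form a module whose weights lie in $NdP$, and $u_j$ has weight $Nd\,\nu$. If $E_\theta^ku_j\ne0$, then $\nu+\frac k{Nd}\theta\in P$, so $k\le Nd\,b$. Therefore
$$u_j(g\exp tE_\theta)=\sum_k\frac{t^k}{k!}(E_\theta^ku_j)(g)\quad\text{has degree at most }Nd\,b.\tag{6}$$

**Step (3): the compactification.** Embed $Y$ by $(\iota,[u_0:\dots:u_m])$ in
$$\mathbb P(\mathfrak g^{\mathbb C}\oplus\mathbb C)\times\mathbb P^m,\qquad\Omega_0=\varepsilon\,\omega_{FS}\oplus\tfrac1{Nd}\,\omega_{FS}.$$
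On $Y$ we have $\Omega_0=\Omega_{\psi+\varepsilon w}$, where $w=\log(1+|\iota|^2)$ is an exhaustion. Since $\iota$ is closed, the closure $Y_0$ of $Y$ adds only points over the hyperplane at infinity $H_\infty$.

By Hironaka's theorem there is a composition of blow-ups $q:\bar Y\to Y_0$, with centres outside $Y$, such that $\bar Y$ is smooth and $\bar Y\setminus Y$ is a simple normal crossing divisor. As for any composition of blow-ups, there is an effective divisor $E$, supported in $\bar Y\setminus Y$, such that $-E$ is $q$-ample. Let $1_E$ be the canonical section of $\mathcal O(E)$. For a suitable Hermitian metric and all small $\varepsilon'>0$, the form
$$\Omega=q^*\Omega_0+\varepsilon'\,i\partial\bar\partial\log\|1_E\|^2$$
extends from $Y$ to a Kähler form on $\bar Y$. Its class is $q^*[\Omega_0]-2\pi\varepsilon'[E]$.

**Step (4): conclusion.** The support of $q^*H_\infty$ is all of $\bar Y\setminus Y$, so a multiple of this divisor dominates $E$. Consequently $\log\|1_E\|^2\ge-C'(w+1)$ for some $C'$. On $Y$ we have
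$$\Omega-\Omega_{\phi_N}=i\partial\bar\partial\big(\psi-\phi_N+\varepsilon w+\varepsilon'\log\|1_E\|^2\big).$$
If $\varepsilon'C'<\varepsilon$, the function in brackets is an exhaustion by Step (1). Lemma 2.3 and Proposition 3.1 give assertion 1.

The closure of $\gamma_g(\mathbb C)$ is a rational curve. It is not contained in $E$, so its intersection number with $E$ is non-negative. By (6) its area is at most $2\pi\varepsilon+2\pi b$. This is assertion 2. ∎

### 3.3 Proof of Theorem B

Write $\tilde M=G/K$, where $G$ now denotes the identity component of the isometry group. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at a point of $\Delta$.

**Step (1): a foliation by diagonals.** The plane $\Delta$ is the orbit of a subgroup with Lie algebra $\mathfrak g_0\cong\mathfrak{sl}(2,\mathbb R)$, invariant under the Cartan involution. Choose $h\in\mathfrak g_0\cap\mathfrak p$ and $e\in\mathfrak g_0\setminus\{0\}$ with $[h,e]=e$. Take a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $h$, and order the restricted roots so that $h$ lies in the closed positive chamber. Then $e$ lies in the sum $\mathfrak n$ of the positive root spaces.

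The Iwasawa group $S$ with Lie algebra $\mathfrak a\oplus\mathfrak n$ acts simply transitively on $\tilde M$. Its subgroup $S_0$ with Lie algebra $\mathbb Rh\oplus\mathbb Re$ acts simply transitively on $\Delta$.

A connected subgroup of a simply connected solvable Lie group is closed, and the quotient is diffeomorphic to a Euclidean space [C41]. So $S/S_0\cong\mathbb R^{2n-2}$, and $S\to S/S_0$ has a smooth section $y\mapsto g_y$. The map
$$\Delta\times\mathbb R^{2n-2}\to\tilde M,\qquad(z,y)\mapsto g_yz$$
is a diffeomorphism. On each leaf $\Delta\times\{y\}$ it is a holomorphic isometric embedding.

**Step (2): splitting the magnetic term.** In these coordinates, the closed form $\alpha=\sigma-\mathrm{pr}_\Delta^*(\sigma|_\Delta)$ restricts to zero on every leaf. It has a primitive $\vartheta$ with the same property. Indeed, contract $\Delta$ to a point within each leaf. The homotopy formula gives $\alpha=d\vartheta_1+\alpha_0$, where $\vartheta_1$ vanishes on the leaves and $\alpha_0$ is a closed form pulled back from $\mathbb R^{2n-2}$. Add to $\vartheta_1$ the pullback of a primitive of $\alpha_0$.

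Fibrewise translation by $s\vartheta$ is now a symplectomorphism
$$(T^*\tilde M,\omega_{s\sigma})\to(T^*\Delta,\omega_{s\sigma})\times T^*\mathbb R^{2n-2}.$$
Its first component restricts a covector to the leaf, because $\vartheta$ vanishes there. Restriction does not increase norms, which proves the first claim.

**Step (3): the hyperbolic plane.** Realize $\Delta$ as the upper half-plane, with metric $r(dx^2+dy^2)/y^2$ and $\sigma=r\,d(dx/y)$. For a covector $p_xdx+p_ydy$ put
$$\xi=p_x+sr/y,\qquad w=y\xi,\qquad\zeta=yp_y.$$
Then $\omega_{s\sigma}=d\xi\wedge dx+d\zeta\wedge d\log y$ and
$$D_\rho\Delta=\{(w-sr)^2+\zeta^2<r\rho^2\}.$$
If $\rho^2\le rs^2$, then $w>0$ and hence $\xi>0$ on this set. On $\{\xi>0\}$ the functions $\zeta,\ \log w,\ \log\xi,\ x\xi+\zeta$ define a diffeomorphism to $\mathbb R^4$, and
$$\omega_{s\sigma}=d\zeta\wedge d\log w+d\log\xi\wedge d(x\xi+\zeta).$$
So $D_\rho\Delta$ is the product of $\mathbb R^2$ with an open topological disc of area
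$$\iint_{(w-sr)^2+\zeta^2<r\rho^2}\frac{d\zeta\,dw}{w}=\int_0^{\sqrt r\rho}\frac{2\pi t\,dt}{\sqrt{s^2r^2-t^2}}=A(\rho).$$
Such a disc is symplectomorphic to $B^2(A(\rho))$. ∎

## 4. Computing the capacities

### 4.1 Rational curves and capacities

We use two known results on genus zero Gromov–Witten invariants.

**Kollár–Ruan** ([K98, Thm. 4.2.10], [R99, Prop. 4.9], in the form their proofs give). Let $(\bar Y,\Omega)$ be a uniruled projective manifold with a Kähler form, and let $p$ be a very general point. If $B$ is the class of a rational curve of least area through $p$, then $\mathrm{GW}_B([pt],\beta_1,\dots,\beta_e)\neq0$ for some $e\ge0$ and some classes $\beta_i$.

We recall the reason. Every rational curve through $p$ is free, and minimality excludes reducible and multiple curves in class $B$ through $p$. So these curves form a smooth projective moduli space of the expected dimension $e$. Meeting a linear section of codimension two is an ample condition on this space, and $e$ such conditions give a positive count.

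**Lu** ([L06, Thm. 1.10], extending [HV92], in the form stated in [B24, §4.3]). Let $(\bar Y,\Omega)$ be a closed symplectic manifold of dimension at least four. Let $D$ be a closed connected submanifold of codimension at least two. If $\mathrm{GW}_B([pt],[D],\beta_1,\dots,\beta_m)\ne0$ for some $m\ge1$, then $c_{HZ}^0(\bar Y\setminus D)\le\Omega(B)$.

The following consequence parallels the bound on the Gromov width in [BC22].

**Proposition 4.1.** *Let $\bar Y$ be a projective manifold of complex dimension at least two with a Kähler form $\Omega$. Let $Y\subset\bar Y$ be an affine open subset with simple normal crossing boundary. If every point of $Y$ lies on a rational curve of area at most $a$, then $c_{HZ}(Y,\Omega)\le a$.*

*Proof.* Take a very general $p\in Y$ and a class $B$ as above, so that $\Omega(B)\le a$. A rational curve through $p$ is not contained in the boundary. It must meet the boundary, because $Y$ is affine. Hence $B\cdot D>0$ for some boundary component $D$. By the divisor axiom,
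$$\mathrm{GW}_B([pt],[D],[D],\beta_1,\dots,\beta_e)=(B\cdot D)^2\,\mathrm{GW}_B([pt],\beta_1,\dots,\beta_e)\ne0.$$
Thus $c_{HZ}(Y)\le c_{HZ}(\bar Y\setminus D)\le c_{HZ}^0(\bar Y\setminus D)\le a$. ∎

### 4.2 Proof of Theorem C

The domain $D_PM$ has convex fibres over a simply connected base, so $c_{HZ}=c_{HZ}^0$. It suffices to prove $c_G\ge2\pi b$ and $c_{HZ}\le2\pi b$.

**Lower bound.** We produce balls from a potential with a smoothed logarithmic pole. This is the analytic side of the relation between blow-ups and balls found by McDuff and Polterovich [MP94].

Let $0<a<b$, and choose $N$ with $\nu,\ \nu+a\theta\in Q_N$. Let $e_j\in V_{\varpi_j}$ be highest weight vectors. For $\delta>0$ define
$$\psi_\delta(g)=\sum_j\nu_j\log|ge_j|^2+a\log\big(\delta^2+|\mathrm{Ad}_gZ-Z|^2\big).$$
This is a $\nu$-potential, because $L^{\mathbb C}$ acts on each $e_j$ by the character of weight $\varpi_j$. The first sum is plurisubharmonic and $\iota$ is an immersion, so $\Omega_{\psi_\delta}$ is Kähler.

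The adjoint representation has highest weight $\theta$. The operator norms of §2.3 therefore give
$$\psi_\delta(ke^{-i\eta})\le2\langle\nu+a\theta,\eta^+\rangle+C.$$
By (4), $F-\psi_\delta\ge c|\eta|-C$. The value of $\phi_N-\psi_\delta$ at a coset $gL^{\mathbb C}$ is the minimum of $F-\psi_\delta$ over that coset. So $\phi_N-\psi_\delta$ is an exhaustion of $Y$. By Lemma 2.3 and Proposition 3.1, every relatively compact open subset of $(Y,\Omega_{\psi_\delta})$ embeds in $(D_PM,\omega_\nu)$.

Choose holomorphic coordinates $z$ centred at the base point of $Y$ in which $d\iota_0$ is an isometry, and pull $\Omega_{\psi_\delta}$ back by $z\mapsto\delta z$. As $\delta\to0$, the contribution of the first sum tends to zero, and $|\iota(\delta z)-Z|^2/\delta^2\to|z|^2$. The rescaled forms thus converge to $a\,\omega_{FS}$ in $C^\infty_{loc}$.

By Moser's argument, every closed ball of capacity less than $2\pi a$ embeds in $(Y,\Omega_{\psi_\delta})$ once $\delta$ is small. Letting $a\to b$ gives $c_G\ge2\pi b$.

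**Upper bound.** Suppose first that $\nu$ is rational, and let $H$ be admissible. Apply Theorem A to $K=\operatorname{supp}H$ and extend $H$ by zero to $Y$. Proposition 4.1 gives $\max H\le2\pi(b+\varepsilon)$ for every $\varepsilon>0$.

For general $\nu$ we may assume that $H$ is flat, by Lemma 2.1. Approximate the coefficients $\nu_j$ by non-negative rationals. This gives rational dominant elements $\nu^{(k)}\to\nu$ of $\mathfrak z(\mathfrak l)$. For large $k$, the support of $H$ lies in the domain defined by $P$ and $\nu^{(k)}$.

The Hamiltonian vector fields of $H$ for $\omega_{\nu^{(k)}}$ converge in $C^1$ to $X_H$. Lemma 2.2, applied to the simply connected manifold $TM$ with $\chi_k=1$, shows that they have no fast orbits for large $k$. Hence $\max H\le2\pi b(\nu^{(k)})$. As a function of its base point, $\nu'\mapsto\sup\{t:\nu'+t\theta\in P\}$ is concave on $P\cap\mathfrak t$, hence continuous. We conclude that $\max H\le2\pi b$. ∎

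**Remark 4.2.** Let $M$ be Hermitian symmetric, with $\mathrm{ad}_Z$ equal to plus or minus the complex structure, and let $\nu=sZ$ with $s\ge0$. Our normalization gives polysphere factors of area $4\pi$, as in (2). If $\gamma_1,\dots,\gamma_r$ are the strongly orthogonal roots of a polysphere, then $\nu+v$ is conjugate to
$$sZ+\sum_i\big(\sqrt{s^2+|v_i|^2}-s\big)\gamma_i.$$
Every root $\alpha$ satisfies $|\langle\alpha,Z\rangle|\le1$ and $\sum_i|\langle\alpha,\gamma_i\rangle|\le1$, with equality for $\alpha=\gamma_i$ (restricted root theorem, see [W72]). So $\|\mathrm{ad}_{\nu+v}\|=\max_i\sqrt{s^2+|v_i|^2}$.

It follows that $U_\rho M=D_PM$ for $P=\{\xi:\|\mathrm{ad}_\xi\|<\sqrt{s^2+\rho^2}\}$, and here $b=\sqrt{s^2+\rho^2}-s$. For $s=|1-R|$ and $\rho=2\sqrt R$ we recover (2).

### 4.3 Proof of Theorem E

Let $H$ be flat and 0-admissible on $W$. We cut off its lift $\tilde H$ very slowly.

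Let $\Pi$ be the deck group, and let $\tilde z$ be an interior point of $\{\tilde H=\max H\}$. Choose $u\in C_c^\infty(\tilde W)$ with $u\ge0$ and $u(\tilde z)>0$, such that $\sum_{\gamma\in\Pi}u\circ\gamma^{-1}$ is at most one everywhere and equals one near $\tilde C=\operatorname{supp}\tilde H$.

The set $\Sigma=\{\gamma:\gamma(\operatorname{supp}u)\cap\operatorname{supp}u\ne\emptyset\}$ is finite and symmetric. Let $|\gamma|$ be the word length with respect to $\Sigma$, taken to be $\infty$ outside the subgroup that $\Sigma$ generates. Put
$$c_k(\gamma)=\min\big\{1,\max\{0,\,2-|\gamma|/k\}\big\},\qquad\chi_k=\sum_\gamma c_k(\gamma)\,u\circ\gamma^{-1}.$$
Then $\chi_k:\tilde W\to[0,1]$ has compact support and equals one near $\tilde z$.

Near a point of $\tilde C\cap\gamma_0(\operatorname{supp}u)$ we have
$$\chi_k-c_k(\gamma_0)=\sum_{\gamma\in\gamma_0\Sigma}\big(c_k(\gamma)-c_k(\gamma_0)\big)\,u\circ\gamma^{-1}.$$
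The coefficients are at most $1/k$ in absolute value, so $\|d\chi_k\|_{C^1(\tilde C)}=O(1/k)$. Lemma 2.2 therefore applies to
$$X_{\chi_k\tilde H}=\chi_kX_{\tilde H}+\tilde HX_{\chi_k}.$$
For large $k$, the Hamiltonian $\chi_k\tilde H$ is admissible on $\tilde W$ and has maximum $\max H$. Lemma 2.1 completes the proof. ∎

### 4.4 Proof of Theorem D

**Upper bound.** Let $\rho^2\le rs^2$. The universal cover of $D_\rho M$ is $D_\rho\tilde M$. Theorems E and B and the value of $c_{HZ}$ on cylinders [HZ94] give
$$c^0_{HZ}(D_\rho M)\le c_{HZ}(D_\rho\tilde M)\le A(\rho).$$

**Lower bound.** Put $a(t)=s-\sqrt{s^2-t}$ for $0\le t<s^2$. Let $\varphi$ be smooth with
$$\varphi(0)=0,\qquad\varphi'\ge0\ \text{on }[0,\infty),\qquad\varphi'\le a'\ \text{on }[0,s^2).\tag{7}$$
No upper bound is imposed on $\varphi'$ beyond $s^2$. The function $\Phi$ of §2.4 descends to $TM$.

A non-constant contractible periodic orbit of $2\pi\Phi$ lifts to a periodic orbit in $T\tilde M$. By Lemma 2.4 some polydisc factor moves periodically. In that factor $0<|v_i|<s$, and the minimal period is
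$$\frac{2\pi}{4\pi\varphi'(|v_i|^2)\sqrt{s^2-|v_i|^2}}=\frac{a'(|v_i|^2)}{\varphi'(|v_i|^2)}\ge1.$$

Let $m=\min_{|v|=\rho}2\pi\Phi$, which is positive for the choices of $\varphi$ below. For small $\varepsilon>0$ choose $h$ with $-1<h'\le0$ that is constant near $0$, vanishes on $[m-\varepsilon,\infty)$, and has $h(0)>m-2\varepsilon$. Then $H=h(2\pi\Phi)$ is 0-admissible on $D_\rho M$. Hence
$$c_{HZ}^0(D_\rho M)\ge m.\tag{8}$$

*Above the critical value.* Let $\rho^2>rs^2$. Take $\varphi=0$ on $[0,s^2]$, non-decreasing, with $\varphi(\rho^2/r)$ as large as we like. If $|v|=\rho$, then $|v_i|^2\ge\rho^2/r$ for some $i$. So $m\ge2\pi\varphi(\rho^2/r)$, and the capacity is infinite.

*Below the critical value.* Let $t_0=\rho^2/r<s^2$ and choose $t_0\le t_1<t_2<s^2$. Take $\varphi=a$ on $[0,t_1]$, with $0\le\varphi''\le a''$ on $[t_1,t_2]$ and $\varphi''=0$ on $[t_2,\infty)$. Then (7) holds, $\varphi$ is convex, and $\varphi'\le a'(t_2)$. By Jensen's inequality,
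$$m\ge2\pi r\,\varphi(t_0)=A(\rho).$$
With (8) this gives the value of $c_{HZ}^0$. The case $\rho^2=rs^2$ follows by monotonicity in $\rho$.

**Non-contractible orbits.** It remains to make $H$ admissible in cases (a) and (b). We take $m=A(\rho)$ in its construction.

(a) By monotonicity we may assume $\rho^2<(2-1/r)s^2$, which is equivalent to $r\,a(t_0)<s$. Since $a(t)\to s$ as $t\to s^2$, we can choose $t_1$ with $a(t_1)>r\,a(t_0)$. On the support of $H$,
$$\varphi(|v_i|^2)\le\Phi<r\,a(t_0)<\varphi(t_1),$$
so $|v_i|<s$ for all $i$. By Lemma 2.4, every orbit of the lift of $H$ is relatively compact.

A periodic orbit of $H$ determines an element $\gamma\in\Gamma$ that preserves one such lifted orbit. Then $\gamma$ has finite order, so it has a fixed point in $\tilde M$ and is trivial. Thus all periodic orbits of $H$ are contractible, and $H$ is admissible.

(b) By Lemma 2.4, the projection to $M$ of an orbit of $H$ has speed at most
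$$4\pi a'(t_2)\,\rho=\frac{2\pi\rho}{\sqrt{s^2-t_2}}.$$
For $t_2$ close to $t_0$ this is less than the length of a shortest non-contractible loop. So every fast orbit would be contractible, and $H$ is admissible. ∎

**Remark 4.3.** The proof shows that $c_{HZ}(D_\rho\tilde M)=A(\rho)$ for $\rho^2\le rs^2$, since $\tilde M$ has closed quotients by Borel's theorem. The cylinder in Theorem B is therefore the smallest possible.
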